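\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{assU}{Assumption U}
\newtheorem*{assG}{Assumption G}
\newtheorem*{assCE}{Assumption CE}
\newtheorem*{assR}{Assumption R}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Op}{O_\P}
\newcommand{\op}{o_\P}
\newcommand{\pto}{\to_\P}
\newcommand{\dto}{\to_{\mathrm d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tbc}{\tilde\tau^{\mathtt{bc}}}
\newcommand{\hbc}{\hat\tau^{\mathtt{bc}}}
\newcommand{\Tn}{\mathsf{T}_n}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Regression Discontinuity Designs Using Many Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
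We determine how many covariates can be added to a local linear regression discontinuity fit before robust bias-corrected inference fails. We impose neither sparsity nor a model for the outcome given the covariates. With $d$ covariates and bandwidth $h$, the usual estimator carries a leverage bias, which we characterize for $d$ up to the order of $nh$. For $d=o(nh)$, the usual confidence interval is valid if and only if this bias is $o((nh)^{-1/2})$, and a closed-form correction always removes it. We then obtain exact growth ranges. At the mean squared error optimal bandwidth rate and with the common kernels, validity over all designs with bounded kurtosis holds if and only if $d=o(n^{2/5})$. Under constant effects, with fixed effects allowed, the exact range is $d=o(n^{3/5})$ for every strictly decreasing kernel and $d=o(n^{4/5})$ for the uniform kernel. In the last case, a degrees-of-freedom factor extends validity to proportionally many covariates.
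\end{abstract}

\section{Introduction}

In a regression discontinuity (RD) design, treatment goes to the units whose score reaches a known cutoff, and its effect is learned from the units near that cutoff. The usual analysis fits a local linear regression with bandwidth $h$ and reports the robust bias-corrected interval of \citet{CCT}. \citet[henceforth CCFT]{CCFT} justified adding covariates to this regression with a common coefficient on the two sides. Their Theorem 2 shows that the resulting $t$-statistic is asymptotically standard normal when the covariates are balanced in mean, whatever the shape of the regression of the outcome on the covariates.

That theorem holds the number of covariates $d$ fixed. Yet only about $nh$ observations enter the fit, and fixed effects or interactions quickly make $d$ large by comparison. We give necessary and sufficient conditions under which the same statistic remains valid as $d$ grows.

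Our first results use only a version of CCFT's moment conditions whose constants do not depend on $d$. We show that the estimator is centered at $\tau+\Lambda_n$ rather than at the treatment effect $\tau$, where $\Lambda_n$ is an explicit leverage bias of order at most $d/(nh)$. This holds even when $d$ is proportional to $nh$ (Theorem \ref{thm:exp}). For $d=o(nh)$, the conclusion of CCFT's theorem holds for a given sequence of designs if and only if $\sqrt{nh}\,\Lambda_n\to0$. It always holds once an estimate of $\Lambda_n$ is subtracted (Theorem \ref{thm:normal}).

We then turn to constant effects, which include the null hypothesis of no effect. Here the leading bias cancels between the two sides. A second bias, of order $d/n$, survives for the triangular kernel and for every other strictly decreasing kernel. Ordinary fixed effects can then produce a significant jump where there is none. The uniform kernel is free of this bias (Theorem \ref{thm:ce}). The resulting ranges, for a common estimation and bias-correction bandwidth, are as follows (Theorem \ref{thm:range}).
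\begin{center}\small
\begin{tabular}{llll}
\hline
Designs & Kernel & Valid if and only if & At $h\asymp n^{-1/5}$\\
\hline
Bounded kurtosis & Common kernels & $d^2=o(nh)$ & $d=o(n^{2/5})$\\
Constant effects & Strictly decreasing & $d=o(nh)$ and $d^2=o(n/h)$ & $d=o(n^{3/5})$\\
Constant effects & Uniform & $d=o(nh)$ & $d=o(n^{4/5})$\\
\hline
\end{tabular}
\end{center}

Two lines of earlier work are closest to ours. The first concerns covariates in RD designs. For fixed $d$, \citet{KK} weaken CCFT's regularity conditions, and \citet{MSY} extend adjustment to nonlinear estimands. \citet{KR} and \citet{AOS} handle many covariates by Lasso selection under sparsity. The former require $s\log d=o(\sqrt{nh})$ for $s$ relevant covariates, and they document by simulation that the unmodified procedure deteriorates as $d$ grows. \citet{NOR} allow cross-fitted adjustments that converge at any rate. These high-dimensional results give sufficient conditions for modified estimators. We give exact conditions for the estimator in common use, and our constant-effects results also allow adjustments that do not converge.

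The second line concerns least squares with many regressors. Leverage bias, its $\sqrt n$ threshold, and leave-one-out remedies are known in experiments \citep{F,W,LD,CMO,LYW} and in other regression problems \citep{CJM,CKR}, and we borrow the form of our correction from this work. \citet{CJN} treat proportionally many controls in approximately linear models. The results for experiments rely on random assignment, whereas Theorems \ref{thm:exp} and \ref{thm:normal} use only mean balance. The fixed-point equation in Section \ref{sec:est} is a population version of one that \citet{NLLM} derive for random row sampling by the method of deterministic equivalents; see also \citet{NGDL}. To our knowledge, the kernel-dependent threshold has no counterpart in either line of work.

Section \ref{sec:setup} describes the framework, Sections \ref{sec:est} and \ref{sec:inf} present the results, and Section \ref{sec:conc} concludes. The appendices contain all proofs.

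\section{Sharp RD Designs Using Many Covariates}\label{sec:setup}

We observe independent copies $(Y_i,X_i,Z_i)$, $i\le n$, of $(Y,X,Z)$, with $Z\in\mathbb R^d$. Treatment is $T=\I(X\ge0)$, and $\tau$ is the jump of $\E[Y|X=x]$ at zero. The score has a fixed density $f$ that is continuous and positive near zero. The dimension $d\ge1$ and the law of $(Y,Z)$ given $X$ may change with $n$.

The kernel $k$ takes values in $[0,1]$, is positive and continuous on $(0,1)$, and vanishes on $(1,\infty)$. Let $K=k(|X|/h)$, and let $b$ be the bandwidth used for bias correction. Throughout,\footnote{The last condition is that of \citet{CCT}. CCFT write $nh^7\to0$, which is the same when $b\asymp h$. The smoothing bias left after correction is of order $h^2b$, so the form in \eqref{eq:bw} is the relevant one when $b/h$ is unbounded.}
\begin{equation}\label{eq:bw}
h,b\to0,\qquad m:=nh\to\infty,\qquad h=O(b),\qquad nh^5b^2\to0.
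\end{equation}

Let $r=(1,T,X/h,TX/h)'$ and $R=(r',Z')'$. The covariate-adjusted fit $\tilde\beta$ minimizes $\sum_iK_i(Y_i-R_i'\beta)^2$. Write $\tilde\tau$ and $\tilde\gamma$ for the coefficients on $T$ and $Z$. The residuals and leverages are
\[
\hat e_i=Y_i-R_i'\tilde\beta,\qquad L_i=K_iR_i'\Big(\sum_jK_jR_jR_j'\Big)^{-1}R_i.
\]

Bias correction uses weights $w_i$ that depend only on the scores. On the treated side, $w_i=l_i-(\sum_jl_jX_j^2)c_i$. Here the weights $l_i$ give the intercept of a local linear fit with bandwidth $h$, and the weights $c_i$ give the coefficient on $X^2$ in a local quadratic fit with bandwidth $b$. The control side is the same with the sign reversed. For $b=h$, the $w_i$ are the local quadratic RD weights. Define
\[
\hbc(\gamma)=\sum_iw_i(Y_i-Z_i'\gamma),\qquad \tbc=\hbc(\tilde\gamma),\qquad
\hat\cV=\sum_iw_i^2\hat\varepsilon_i^2,\qquad \Tn=\frac{\tbc-\tau}{\hat\cV^{1/2}}.
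\]
The statistic $\Tn$ is that of CCFT. In the plug-in residual (PR) version, $\hat\varepsilon_i$ is the residual from the local quadratic fit of $Y-Z'\tilde\gamma$ with bandwidth $b$. In the nearest-neighbor (NN) version, it is $\sqrt{J/(J+1)}$ times the deviation of $Y_i-Z_i'\tilde\gamma$ from the average of this variable over the $J$ nearest scores on the same side, with $J$ fixed.

\subsection{Notation and Regularity Conditions}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Positive constants $c$, $C$ and $x_0$ do not depend on $n$.

\begin{assU}
The function $\E[Z|X=x]$ is continuous at zero. For every unit vector $v$, the variable $Y_v=(Y,Z')v$ satisfies the following on each of $[-x_0,0)$ and $[0,x_0]$:
\begin{itemize}
\item[(a)] $\E[Y_v|X=x]$ has three derivatives, bounded by $C$;
\item[(b)] $\V[Y_v|X=x]$ is at least $1/C$ and is $C$-Lipschitz;
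\item[(c)] $\E[Y_v^4|X=x]\le C$.
\end{itemize}
\end{assU}

For a fixed distribution, this follows from CCFT's Assumption SRD and covariate balance. The statistic $\Tn$ is unchanged by invertible affine transformations of $Z$, so the covariates may be standardized first. Part (c) is then a bound on kurtosis. Nothing is assumed about $\E[Y|X,Z]$, and moments of $Z$ beyond the first may jump at the cutoff.

When $d$ is as large as $m$, we also need the regression to be well conditioned. Let $V=(Y,R')'$.

\begin{assG}
$d\le Cm$ and $\P\big[\lambda_{\min}\big(\sum_{i\le n-2}K_iV_iV_i'\big)<m/C\big]\le Cm^{-4}$.
\end{assG}

Under Assumption U, this holds automatically if $d\le c_0m$ for a sufficiently small constant $c_0$ (Appendix \ref{app:A}).

\section{Estimation in Sharp RD Designs Using Many Covariates}\label{sec:est}

With many covariates, each observation pulls the fit toward itself. To describe the consequences, let $Q_Z$ be the positive definite solution of
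\begin{equation}\label{eq:fp}
Q_Z=n\,\E\left[\frac{KZZ'}{1+KZ'Q_Z^{-1}Z}\right].
\end{equation}
Set $\ell=Z'Q_Z^{-1}Z$ and $p=K\ell/(1+K\ell)$, so that $p$ is a population version of leverage. Let $\beta_*$ minimize $\E[K(1-p)(Y-R'\beta)^2]$, let $\gamma_*$ be its coefficient on $Z$, and put $e_*=Y-R'\beta_*$. Finally, let $\bar w(X_i)$ be the weight $w_i$ with all sample moments of the score replaced by their expectations. The leverage bias and its estimator are
\[
\Lambda_n=-n\,\E[\bar w(X)\,p\,e_*],\qquad \hat\Lambda=-\sum_iw_i\frac{L_i}{1-L_i}\hat e_i .
\]

\begin{theorem}[Leverage Bias]\label{thm:exp}
Let Assumptions U and G hold. For large $n$, equation \eqref{eq:fp} has a unique positive definite solution, and $|\Lambda_n|\le Cd/m$. Moreover, $\hbc(\gamma_*)=\tau+\Op(m^{-1/2})$ and
\[
\tbc=\hbc(\gamma_*)+\Lambda_n+\Op(\sqrt d/m),\qquad \hat\Lambda=\Lambda_n+\Op(\sqrt d/m).
\]
\end{theorem}

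Up to its sign, $\Lambda_n$ is the population RD estimate obtained by using leverage times residual as the outcome. Mean balance does not force it to vanish. Design 2 in Appendix \ref{app:C} has covariates independent of the score and $\Lambda_n$ of exact order $d/m$. There, $\tbc$ is inconsistent when $d/m$ tends to a small positive limit. By contrast, $\tbc-\hat\Lambda$ converges at the usual rate $m^{-1/2}$ throughout the range of the theorem.

\section{Inference in Sharp RD Designs Using Many Covariates}\label{sec:inf}

\subsection{Asymptotic Distribution and Valid Inference}

Following CCFT, let
\[
\gamma_Y=(\V_+[Z]+\V_-[Z])^{-1}(\mathrm{Cov}_+[Z,Y]+\mathrm{Cov}_-[Z,Y]),
\]
where the subscripts denote one-sided limits of conditional moments at the cutoff. Let $\cV=\sum_iw_i^2\V[Y_i-Z_i'\gamma_Y|X_i]$.

\begin{theorem}[Asymptotic Normality]\label{thm:normal}
Let Assumption U hold and $d=o(nh)$. For both the PR and NN versions, $\hat\cV/\cV\pto1$,
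\[
\frac{\tbc-\Lambda_n-\tau}{\hat\cV^{1/2}}\dto\N(0,1),\qquad\text{and}\qquad
\frac{\tbc-\hat\Lambda-\tau}{\hat\cV^{1/2}}\dto\N(0,1).
\]
Furthermore, $\Tn\dto\N(0,1)$ if and only if $\sqrt{nh}\,\Lambda_n\to0$. In particular, this holds if $d^2=o(nh)$.
\end{theorem}

CCFT's Theorem 2 is the case of a fixed distribution. For all $d=o(nh)$, the usual standard error is consistent and the variance is that of the infeasible estimator using $\gamma_Y$. Only the center of the interval can be wrong. The corrected interval $\tbc-\hat\Lambda\pm1.96\,\hat\cV^{1/2}$ needs no sample splitting and no further tuning.

\subsection{Constant Effects and the Choice of Kernel}

Assumption U rules out covariates with large kurtosis, such as indicators of many small groups. We now drop it and consider designs in which treatment shifts the outcome by a constant. From here on, $b=h$ and $\hat\cV$ is the PR version. Collinear covariates are allowed, and $\tilde\beta$ may be any minimizer.

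\begin{assCE}
For $|x|\le x_0$, the law of $W=(Y-\tau T,Z)$ given $X=x$ has a density $g(x,w)$ with respect to its law given $X=0$. The map $x\mapsto f(x)g(x,w)$ has three derivatives on $[-x_0,x_0]$, bounded by $C$ uniformly in $w$.
\end{assCE}

This holds if $Y(1)=Y(0)+\tau$ and the density of the score given $(Y(0),Z)$ is uniformly smooth and bounded away from zero near the cutoff, in the spirit of \citet{Lee}. For general kernels, we also ask that the covariate fit have an error of the usual size.

\begin{assR}
For some nonrandom $(a,\gamma)$, the variable $e=Y-\tau T-a-Z'\gamma$ satisfies $\E[e^2|X=0]\ge1/C$ and $\E[e^4|X=0]\le C$. The fitted values $\check e_i$ from the $K_i$-weighted regression of $e_i$ on $(1,Z_i')$ satisfy $\sum_iK_i\check e_i^2=\Op(d+mh^4)$.
\end{assR}

Given Assumption CE, Appendix \ref{app:B} verifies this in two cases. One is Assumption U with $d=o(m)$. The other allows arbitrary covariates, provided that $e$ has the stated moments and, given $Z$ and $X=0$, has mean zero and bounded variance. The second case covers one-way fixed effects with any group sizes.

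Let $N$ be the number of units with $|X_i|\le h$. For these units, let $\kappa$ be the rank of the matrix with rows $(1,Z_i')$, divided by $N$.

\begin{theorem}[Constant Effects]\label{thm:ce}
Let Assumption CE hold and $b=h$.
\begin{itemize}
\item[(a)] If Assumption R holds and $d=o(nh)$, then $\Tn=G_n+\Op(d\sqrt{h/n})$ with $G_n\dto\N(0,1)$. For the uniform kernel, $\Tn\dto\N(0,1)$.
\item[(b)] Let the kernel be uniform, and let $\varepsilon_i$ be the residuals from regressing $Y_i-\tau T_i$ on $(1,Z_i')$ within the bandwidth. Suppose that $\P[\kappa\le\bar\kappa]\to1$ for some $\bar\kappa<1$, and that $\max_i\varepsilon_i^2/\sum_i\varepsilon_i^2\pto0$. Then
\[
\frac{\Tn}{\sqrt{v(\kappa)}}\dto\N(0,1),\qquad v(\kappa)=\frac59+\frac{4}{9(1-\kappa)^2}.
\]
\end{itemize}
\end{theorem}

Part (b) needs no moment conditions, and the factor $v(\kappa)$ does not otherwise depend on the design. Without it, a nominal 5\% test has limiting size about 6\%, 9\% and 20\% at $\kappa=0.1$, $0.25$ and $0.5$.

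Theorem \ref{thm:exp} suggests why the kernel matters. The fit behaves as if each unit had weight $K/(1+K\ell)$. For the uniform kernel, this is a multiple of the same kernel at every covariate value. For other kernels, its shape varies with $\ell$. A single fitted slope then cannot cancel the linear trends of units with different leverages, and a bias of order $h\cdot d/m=d/n$ remains.

\subsection{Exact Growth Ranges}

For $j=1,2$, let $q_j$ be the polynomial of degree at most $j$ such that $\int_0^1u^sq_j(u)k(u)\,du=\I(s=0)$ for $s=0,\dots,j$. Thus $q_jk$ is the equivalent kernel of a local polynomial fit of order $j$. If $k$ is itself a polynomial of degree at most two on $[0,1]$, then $\int_0^1q_2k^2=k(0)$. This covers the uniform, triangular and Epanechnikov kernels.

\begin{theorem}[Exact Ranges]\label{thm:range}
Let $b=h$ satisfy \eqref{eq:bw}, and let $d=d_n$ be any sequence.
\begin{itemize}
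\item[(a)] Suppose $\int_0^1q_2k^2\ne0$. Then $\Tn\dto\N(0,1)$ for every sequence of designs satisfying Assumption U if and only if $d^2/(nh)\to0$.
\item[(b)] Suppose $k$ is strictly decreasing on $[0,1]$. Then $\Tn\dto\N(0,1)$ for every sequence of designs satisfying Assumptions CE and R if and only if $d/(nh)\to0$ and $d^2h/n\to0$.
\item[(c)] Suppose $k$ is uniform. Then $\Tn\dto\N(0,1)$ for every sequence of designs satisfying Assumptions CE and R if and only if $d/(nh)\to0$.
\end{itemize}
\end{theorem}

The design that makes $d^2h/n\to0$ necessary has a binary outcome, no treatment effect, and one-way fixed effects that are independent of the score. In that design, if $d=o(nh)$ and $d^2h/n\to\infty$, the usual test rejects the true null with probability tending to one.

\section{Conclusion}\label{sec:conc}

We have found the exact range of dimensions over which covariate-adjusted robust bias-corrected RD inference is valid, and the bias that appears outside it. Two remedies follow. Subtracting $\hat\Lambda$ gives valid inference under Assumption U for all $d=o(nh)$. Under constant effects, the uniform kernel with the factor $v(\kappa)$ gives valid inference with proportionally many covariates, including fixed effects. For heterogeneous effects and $d\asymp nh$, we obtain the center and convergence rate of the estimator but not its limit law. We have not treated fuzzy or kink designs, clustering, or estimated bandwidths.

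\appendix
\numberwithin{equation}{section}

\section{Proofs of Theorems \ref{thm:exp} and \ref{thm:normal}}\label{app:A}

All statements are for large $n$. We use the Efron--Stein inequality in the form $\V[\xi]\le\sum_j\E(\xi-\xi^{(j)})^2$, where $\xi^{(j)}$ is any variable not depending on observation $j$.

\subsection{Moments and Weights}

Let $\varrho(x)=1+|x|/h$. Assumption U and Minkowski's inequality give, for $|X|\le x_0$ and $B\succeq0$,
\begin{equation}\label{eq:mom}
\E[(V'BV)^2|X]\le C\varrho(X)^4(\tr B)^2 .
\end{equation}
Split a unit vector $v$ into its part $v_r$ on $r$ and its part $v_0$ on $(Y,Z)$. Conditional means are bounded and conditional variances are bounded below, so $\E[(v'V)^2|X]\ge c|v_0|^2+c(v_r'r)^2$. Hence $\E[K(v'V)^2]\ge ch$. If $d\le Cm$, then \eqref{eq:mom} and Cauchy--Schwarz give $\E[K(v'V)^2\I(|V|^2>tm)]\le Ch/t$. Taking $t$ large shows that, for each fixed $C_1$,
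\begin{equation}\label{eq:low}
n\,\E\big[KVV'(1+C_1|V|^2/m)^{-2}\big]\succeq cmI .
\end{equation}

\citet[Theorem 1.1]{O} proves the following. Let $x_i\in\mathbb R^{d_0}$ be i.i.d.\ with $\E(v'x)^4\le M(\E(v'x)^2)^2$ for all $v$. Then, for an absolute constant $C_0$ and with probability at least $1-2e^{-t}$,
\[
n^{-1}\sum_ix_ix_i'\succeq\big(1-C_0\sqrt{M(d_0+2t)/n}\big)\E[xx'].
\]
For $x=\sqrt KV$, we may take $M=C/h$ and $t=cm$. This gives Assumption G when $d\le c_0m$.

By their definitions, $w_i=\sum_s\hat a_s\phi_s(X_i)$ and $\bar w=\sum_sa_s\phi_s$. The ten functions $\phi_s$ are the restrictions to either side of the cutoff of
\[
m^{-1}k(|x|/h)(x/h)^j\quad(j\le1)\qquad\text{and}\qquad (h/b)^2(nb)^{-1}k(|x|/b)(x/b)^j\quad(j\le2).
\]
The coefficients are smooth functions of normalized kernel moments, so $a_s=O(1)$ and $\hat a_s-a_s=\Op(m^{-1/2})$. Each $|\phi_s|$ is bounded by
\[
\varpi(x)=m^{-1}\I(|x|\le2h)+(h/b)^2(nb)^{-1}\I(|x|\le2b),
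\]
which satisfies $\varpi\le C/m$, $n\E[\varpi\varrho^2]\le C$, and $n\E[\varpi|X|^3]\le Ch^2b=o(m^{-1/2})$. If $\psi$ is quadratic on each side, then both $\sum_iw_i\psi(X_i)$ and $n\E[\bar w\psi]$ equal the jump of $\psi$ at zero. Consequently,
\begin{equation}\label{eq:smooth}
|n\E[\bar wZ]|\le Ch^2b,\qquad \E[\hbc(\gamma)|X_1,\dots,X_n]=\tau+\Op(h^2b)
\end{equation}
for any bounded nonrandom sequence $\gamma$.

\subsection{The Inverse Gram Matrix}

Let $A=(I+\sum_jK_jV_jV_j')^{-1}$. Define $A_i$ and $A_{ij}$ by omitting the indicated observations. These matrices have norm at most one, so Assumption G bounds the fourth moment of each norm by $Cm^{-4}$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:sm}
A_i-A=\frac{K_iA_iV_iV_i'A_i}{1+K_iV_i'A_iV_i},
\end{equation}
and likewise for $A_{ij}-A_i$. Let $Q=n\E[K(1-p)VV']$ and $P=Q^{-1}$.

\begin{lemma}\label{lem:gram}
Equation \eqref{eq:fp} has a unique positive definite solution. The eigenvalues of $Q_Z$ and $Q$ lie in $[cm,Cm]$, and $V'PV=\ell+V'B_0V$ for a matrix $B_0\succeq0$ with $\tr B_0\le C/m$. For unit vectors $u$ and $v$,
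\[
\E(u'(A-P)v)^2+\E(u'(A_i-P)v)^2\le Cm^{-3}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: fluctuations.} By \eqref{eq:sm}, \eqref{eq:mom} and Efron--Stein, $u'Av$ and $u'A_iv$ have variance at most $Cnh\,m^{-4}=Cm^{-3}$. Let $\bar B=\E A_1$. Then $\|\E A-\bar B\|\le Chm^{-2}$. The eigenvalues of $\bar B$ lie in $[c/m,C/m]$, the lower bound following from Jensen's inequality.

\emph{Step 2: an approximate equation.} Put $\Phi(B)=n\E[KVV'/(1+KV'BV)]$. Taking expectations in $I=A(I+\sum_jK_jV_jV_j')$ yields
\[
I=\E A+n\,\E\left[\frac{K_1A_1V_1V_1'}{1+K_1V_1'A_1V_1}\right].
\]
Replacing $A_1$ by $\bar B$ in the denominator turns the last term into $\bar B\Phi(\bar B)$, because $A_1$ is independent of observation 1. In directions $u,v$, the cost is at most
\[
n\big(\E[K_1(u'A_1V_1)^2(v'V_1)^2]\big)^{1/2}\big(\E[K_1(V_1'(A_1-\bar B)V_1)^2]\big)^{1/2}
\le Cn\sqrt{\frac h{m^2}\cdot\frac{hd^2}{m^3}}\le\frac C{\sqrt m}.
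\]
Hence $\|\Phi(\bar B)-\bar B^{-1}\|\le C\sqrt m$.

\emph{Step 3: stability.} The map $\Phi$ is decreasing in the semidefinite order. For $1\le t\le C$ and $\|B\|\le C/m$, \eqref{eq:low} gives
\begin{equation}\label{eq:strict}
t\Phi(tB)-\Phi(B)=(t-1)\,n\,\E\left[\frac{KVV'}{(1+tKV'BV)(1+KV'BV)}\right]\succeq c(t-1)mI .
\end{equation}
Let $B_1,B_2$ have eigenvalues in $[c/m,C/m]$ and satisfy $\|\Phi(B_j)-B_j^{-1}\|\le\epsilon m$. Let $t$ be the least number with $B_1\preceq tB_2$, and suppose $t>1$. For some unit vector $v$,
\[
v'B_2^{-1}v=t\,v'B_1^{-1}v\ge t\,v'\Phi(tB_2)v-t\epsilon m\ge v'B_2^{-1}v+c(t-1)m-(1+t)\epsilon m .
\]
Thus $t-1\le C\epsilon$. By symmetry, $\|B_1-B_2\|\le C\epsilon/m$.

\emph{Step 4: the solution.} Steps 1--3 also apply with $Z$ in place of $V$. In that version, Step 2 and \eqref{eq:strict} with $t=2$ give $\Phi(2\bar B)^{-1}\preceq2\bar B$. The iterates of the increasing map $B\mapsto\Phi(B)^{-1}$, started at zero, therefore increase to a fixed point between $\Phi(0)^{-1}$ and $2\bar B$. Its inverse solves \eqref{eq:fp} and has the stated eigenvalue bounds. Uniqueness follows from Step 3 with $\epsilon=0$, where only strict positivity in \eqref{eq:strict} is needed.

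Return to $V$. Since $\ell\le C|Z|^2/m$, \eqref{eq:low} gives the bounds on $Q$. The block of $Q$ corresponding to $Z$ is $Q_Z$. By partitioned inversion, $V'PV=\ell+V'B_0V$, where $0\preceq B_0\preceq P$ and $B_0$ has rank five. Thus
\[
\|\Phi(P)-P^{-1}\|\le\sup_{|v|=1}n\E[K(v'V)^2V'B_0V]\le C.
\]
Step 3 gives $\|\bar B-P\|\le Cm^{-3/2}$, and Step 1 completes the proof.
\end{proof}

\subsection{Leave-One-Out Sums}

Let $\iota$ be the first coordinate vector. Put $\theta_*=(1,-\beta_*')'=P\iota/(\iota'P\iota)$, which is bounded, and $\tilde\theta=(1,-\tilde\beta')'$. Let $\tilde\theta_i$ be the version of $\tilde\theta$ that omits observation $i$. Then $\tilde e_i:=V_i'\tilde\theta_i=\hat e_i/(1-L_i)$. With $\Pi=I-\theta_*\iota'$, define
\[
\alpha=\iota'A\iota,\qquad \xi=m\Pi(A-P)\iota,
\]
and define $\alpha_i,\xi_i,\xi_{ij}$ from $A_i,A_{ij}$ in the same way. By Lemma \ref{lem:gram}, $(m\alpha)^{-1}=\Op(1)$. Also, $\E(v'\xi)^2\le C|v|^2/m$ and $\E|\xi|^2\le Cd/m$, and the same bounds hold for $\xi_i$. Note that $\alpha_i\ge\alpha$.

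Let $G_i=\sum_{j\ne i}K_jV_jV_j'$, so that $\tilde\theta_i=G_i^{-1}\iota/(\iota'G_i^{-1}\iota)$. By Assumption G and a union bound over units with $K_i>0$, all $G_i$ have eigenvalues at least $m/C$ with probability $1-O(m^{-3})$. On this event, $\|G_i^{-1}-A_i\|\le Cm^{-2}$. Since $\Pi P\iota=0$, we obtain, in norm and uniformly in $i$,
\begin{equation}\label{eq:theta}
\tilde\theta-\theta_*=\frac{\xi}{m\alpha}+\Op(m^{-1}),\qquad
\tilde\theta_i-\theta_*=\frac{\xi_i}{m\alpha_i}+\Op(m^{-1}).
\end{equation}
Also, uniformly in $i$, $|\tilde e_i|\le\Op(1)\zeta_i$, where $\zeta_i=m|V_i'A_i\iota|+|V_i|/m$. For $|X_i|\le h$, we have $\E[\zeta_i^4|X_i]\le C$.

\begin{lemma}\label{lem:loo}
Let $\phi$ be a function of one observation with $|\phi|\le\varpi(X)$, and let $\mu_\phi=n\E[\phi V]$. Write $\phi_i$ for its value at observation $i$. Then
\begin{align}
\sum_i\phi_iV_i'(\tilde\theta_i-\theta_*)&=\mu_\phi'(\tilde\theta-\theta_*)+\Op(\sqrt d/m),\label{eq:loo1}\\
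\sum_i\varpi(X_i)\,|L_i-p_i|\,|\tilde e_i|&=\Op(\sqrt d/m).\label{eq:loo2}
\end{align}
\end{lemma}

\begin{proof}
We have $|\mu_\phi|\le C$ and $\sum_i\varpi(X_i)|V_i|=\Op(\sqrt d)$. So the remainders in \eqref{eq:theta} contribute $\Op(\sqrt d/m)$ to \eqref{eq:loo1}. By \eqref{eq:sm}, $0\le\alpha^{-1}-\alpha_i^{-1}\le K_i(V_i'A_i\iota)^2/\alpha^2$. Replacing $\alpha_i$ by $\alpha$ therefore costs at most
\[
(m\alpha)^{-2}\sum_i\varpi(X_i)K_i|V_i'\xi_i|\,m(V_i'A_i\iota)^2=\Op(m^{-1}).
\]
It remains to bound
\[
\sum_i\phi_iV_i'\xi_i-\mu_\phi'\xi=\sum_ig_i+\frac1n\sum_i\mu_\phi'(\xi_i-\xi),\qquad g_i=(\phi_iV_i-\mu_\phi/n)'\xi_i .
\]
By \eqref{eq:sm}, the last average has absolute mean $O(h/m)$. Let $\E_i$ integrate out observation $i$. Since $\E_ig_i=0$, for $i\ne j$ we have $\E[g_ig_j]=\E[(g_i-\E_jg_i)(g_j-\E_ig_j)]$. Conditional expectation is a projection, so
\[
\E\Big(\sum_ig_i\Big)^2\le\sum_i\E g_i^2+\sum_{i\ne j}\E\big[(\phi_iV_i-\mu_\phi/n)'(\xi_i-\xi_{ij})\big]^2
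\le C\,\E[\varpi^2\varrho^2]\big(n\E|\xi_1|^2+n^2\E|\xi_1-\xi_{12}|^2\big).
\]
Here $\E[\varpi^2\varrho^2]\le C/(nm)$, and $\E|\xi_1-\xi_{12}|^2\le Chd/m^2$ by \eqref{eq:sm}. The bound is $Cd/m^2$, which proves \eqref{eq:loo1}.

Next, $L_i=K_i\hat\ell_i/(1+K_i\hat\ell_i)$, where
\[
\hat\ell_i=R_i'\Big(\sum_{j\ne i}K_jR_jR_j'\Big)^{-1}R_i=V_i'G_i^{-1}V_i-(\iota'G_i^{-1}\iota)\tilde e_i^2 .
\]
Thus, on the event above,
\[
|L_i-p_i|\le K_i\big\{|V_i'(A_i-P)V_i|+V_i'B_0V_i+C|V_i|^2/m^2+C\tilde e_i^2/m\big\}.
\]
Bound $|\tilde e_i|$ by $\Op(1)\zeta_i$, and apply Lemma \ref{lem:gram}, \eqref{eq:mom} and Cauchy--Schwarz. The sum in \eqref{eq:loo2} is $\Op(dm^{-3/2}+m^{-1})$, which is $\Op(\sqrt d/m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

The claim about $\hbc(\gamma_*)$ follows from \eqref{eq:smooth} and $\sum_iw_i^2=\Op(1/m)$. Let $\iota_T$ select the coordinate of $T$ in $V$. The weights reproduce the jump of a piecewise linear function, so $\tbc=\tilde\tau+\sum_iw_i\hat e_i$. Therefore $\tbc-\hat\Lambda=\tilde\tau+\sum_iw_i\tilde e_i$, and
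\[
\tbc-\hat\Lambda-\hbc(\gamma_*)=\sum_iw_iV_i'(\tilde\theta_i-\theta_*)-\iota_T'(\tilde\theta-\theta_*).
\]
Apply \eqref{eq:loo1} to each $\phi_s$, and use $\hat a_s-a_s=\Op(m^{-1/2})$ and $|\tilde\theta-\theta_*|=\Op(\sqrt{d/m})$. The right side becomes
\[
(n\E[\bar wV]-\iota_T)'(\tilde\theta-\theta_*)+\Op(\sqrt d/m).
\]
The first coordinate of $\tilde\theta-\theta_*$ is zero. The $r$ block of $n\E[\bar wV]-\iota_T$ is zero, and its $Z$ block has norm $o(m^{-1/2})$ by \eqref{eq:smooth}. The whole expression is therefore $\Op(\sqrt d/m)$.

Now $\hat\Lambda=-\sum_iw_iL_i\tilde e_i$. By \eqref{eq:loo2}, and by \eqref{eq:loo1} applied to $\phi_sp$,
\[
-\hat\Lambda=\sum_s\hat a_s\Big\{\sum_i\phi_s(X_i)p_ie_{*i}+\mu_{\phi_sp}'(\tilde\theta-\theta_*)\Big\}+\Op(\sqrt d/m).
\]
We have $p^2\le p\le CK|Z|^2/m$. Hence each inner sum has mean $O(d/m)$ and variance $O(d/m^2)$, and $|\mu_{\phi_sp}|\le Cd/m$. By \eqref{eq:theta}, the second term in braces is $\Op(dm^{-3/2})$. Replacing $\hat a_s$ by $a_s$ costs the same order. This gives $\hat\Lambda=\Lambda_n+\Op(\sqrt d/m)$ and $|\Lambda_n|\le Cd/m$. \qed

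\subsection{Proof of Theorem \ref{thm:normal}}

Assumption G holds because $d=o(m)$. In operator norm, $Q/m$ is within $Cd/m$ of $\E[KVV']/h$. The latter is within $o(1)$ of the matrix obtained by freezing $f$ and the first two conditional moments of $(Y,Z)$ at their one-sided limits. The regression coefficient on $Z$ implied by this frozen matrix is $\gamma_Y$. All three matrices have eigenvalues bounded above and away from zero, so $|\gamma_*-\gamma_Y|\to0$. Theorem \ref{thm:exp}, \eqref{eq:smooth} and a conditional variance bound then give
\[
\tbc=\hbc(\gamma_Y)+\Lambda_n+\op(m^{-1/2}),\qquad\hat\Lambda=\Lambda_n+\op(m^{-1/2}).
\]

The treated weights sum to one. If $h/b$ is below a small constant, then with probability tending to one the weights outside $[0,h]$ contribute at most $1/2$ to this sum. Otherwise, only $O(m)$ weights are nonzero. In either case, Cauchy--Schwarz shows that $c\le m\cV\le C$ with probability tending to one. Since $\sum_iw_i^4=\Op(m^{-3})$, Lyapunov's theorem conditional on the scores gives $(\hbc(\gamma_Y)-\tau)/\cV^{1/2}\dto\N(0,1)$.

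Consider $\hat\cV$, first with $\gamma_*$ in place of $\tilde\gamma$. In the PR version, the fitted quadratics are uniformly within $\op(1)$ of the conditional mean on $|x|\le\max(h,b)$. The weighted sum of squared errors has conditional variance $\Op(m^{-3})$. In the NN version, the conditional mean of the estimator is $\cV(1+\op(1))$ by the Lipschitz conditions. Its terms are finitely dependent when ordered by score, so its conditional variance is again $\Op(m^{-3})$. Both versions thus equal $\cV+\op(1/m)$.

Using $\tilde\gamma$ changes outcome $i$ by $t_i=Z_i'(\gamma_*-\tilde\gamma)$. Let $\tilde\gamma_i$ be the leave-one-out coefficient. We have $\tilde\beta-\tilde\beta_i=K_i(\sum_jK_jR_jR_j')^{-1}R_i\tilde e_i$, with $\tilde\beta_i$ defined likewise. Cauchy--Schwarz and $L_i\le1$ give
\[
|t_i|\le|Z_i'(\tilde\gamma_i-\gamma_*)|+C\sqrt{K_i/m}\,|Z_i||\tilde e_i|
\]
on the event above. By \eqref{eq:theta}, $t_i^2$ is at most a common $\Op(1)$ factor times a variable whose mean given $X_i$ is at most $Cd/m$. Hence $\sum_i\varpi(X_i)t_i^2$ and $(nb)^{-1}\sum_{|X_i|\le b}t_i^2$ are $\op(1)$.

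In the PR version, the quadratics fitted to the $t_i$ are therefore uniformly $\op(1)$. In the NN version, each unit $j$ is a neighbor of at most $2J$ units $i$, and $|w_i|\le C\varpi(X_j)$ for all such pairs with probability tending to one. In both versions, the weighted sum of squared changes in the residuals is $\op(1/m)$. Thus $\hat\cV/\cV\pto1$, and both normal limits follow.

Finally, $\Tn$ is an asymptotically standard normal variable plus $\Lambda_n/\hat\cV^{1/2}$. If $\sqrt m\Lambda_n\not\to0$, then along a subsequence this shift has a fixed sign and stays away from zero. In that case, $\P[\Tn>0]\not\to1/2$. \qed

\section{Proof of Theorem \ref{thm:ce}}\label{app:B}

We begin with a bound that holds for arbitrary covariates.

\begin{lemma}\label{lem:proj}
Let $z_i\in\mathbb R^{d_0}$ be fixed. Let $(K_i,t_i)$ be independent pairs with $0\le K_i\le1$, $|t_i|\le1$ and $\E[K_it_i]=0$. Let $H$ project onto the column space of the matrix with rows $\sqrt{K_i}z_i'$, and put $a_i=\sqrt{K_i}t_i$. Then $\E|Ha|^2\le5d_0$.
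\end{lemma}

\begin{proof}
Let $H^\nu$ be the ridge hat matrix with penalty $\nu>0$, and let $f_i$ be the ridge fitted value for $t_i$. Let $f_i^-$ be its leave-one-out version, and put $\ell_i=z_i'(\nu I+\sum_{j\ne i}K_jz_jz_j')^{-1}z_i$. Then
\[
f_i=g_i+H^\nu_{ii}t_i,\qquad g_i=\frac{f_i^-}{1+K_i\ell_i},\qquad H^\nu_{ii}=\frac{K_i\ell_i}{1+K_i\ell_i}.
\]
The pair $(f_i^-,\ell_i)$ is independent of $(K_i,t_i)$. Subtracting $f_i^-/(1+\ell_i)$ from $g_i$ therefore gives
\[
\E[K_it_ig_i]=\E\left[K_it_ig_i\frac{(1-K_i)\ell_i}{1+\ell_i}\right].
\]
Also, $\sum_iK_i\ell_i^2/(1+\ell_i)^2\le\tr H^\nu\le d_0$ and $\sum_iK_ig_i^2\le2a'H^\nu a+2d_0$. By Cauchy--Schwarz, $x=\E[a'H^\nu a]=\E\sum_iK_it_if_i$ satisfies $x\le d_0+\sqrt{2d_0(x+d_0)}$. Hence $x\le5d_0$. Let $\nu\downarrow0$.
\end{proof}

\paragraph{Notation.}
By equivariance, take $\tau=0$. Condition on $N$, which satisfies $N/m\pto2f(0)$, and keep only the units within the bandwidth. Put $U=|X|/h$ and $S=2T-1$. Taylor's theorem gives two facts, uniformly in $(U,W)$.
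\begin{itemize}
\item[(i)] The density of $(U,W)$, relative to the product of the uniform law and the law of $W$ at the cutoff, is $1+O(h^2)$.
\item[(ii)] $s:=\E[S|U,W]=hU\sigma(W)+O(h^3)$ for a bounded function $\sigma$.
\end{itemize}
All data vectors below carry a factor $\sqrt{K_i}$ in entry $i$. Let $H$ project onto the columns of $(1,Z')$, so that $\tr H=\kappa N$. Let $M=I-H$, and let $\varepsilon$ be $M$ applied to the outcome vector.

In part (a), $\varepsilon=\mathbf e-H\mathbf e$, where $\mathbf e$ has entries $\sqrt{K_i}e_i$ and $|H\mathbf e|^2=\Op(d+mh^4)=\op(m)$. In part (b), $M$ and $\varepsilon$ depend only on the $W_i$, and by scale invariance we take $|\varepsilon|^2=N$. Put $\eta=h+m^{-1/2}$. Put $\vartheta=m^{-1/2}+h^2+d/m$ in part (a), and $\vartheta=m^{-1/2}+h^2$ in part (b).

We will use the following variance calculation. If $(x_i,y_i)$ are bounded independent pairs with means $O(\mu)$, and $M$ is a fixed projection, then
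\begin{equation}\label{eq:quad}
x'My=\sum_iM_{ii}\E[x_iy_i]+\Op(\sqrt N+N\mu^2).
\end{equation}
It follows from $\|M\|\le1$ and $\sum_{ij}M_{ij}^2\le N$.

\paragraph{Step 1: centered functions of the score.}
Let $\sigma_0$ and $\phi$ be bounded, with $\int_0^1k\phi=0$, and put $a_i=\sqrt{K_i}\sigma_0(W_i)\phi(U_i)$. We claim that
\begin{equation}\label{eq:centered}
a'\varepsilon=\Op(m\vartheta).
\end{equation}
By (i), $a_i=a_i^\circ+O(h^2)$, where $a_i^\circ=\sqrt{K_i}t_i$, the $t_i$ are bounded functions of $(U_i,W_i)$, and $\E[K_it_i|W_i]=0$. The remainder contributes $\Op(mh^2)$. In part (b), $a^{\circ\prime}\varepsilon=\Op(\sqrt m)$ by conditioning on the $W_i$. In part (a), Lemma \ref{lem:proj}, applied conditionally on the $W_i$, gives
\[
a^{\circ\prime}\varepsilon=a^{\circ\prime}\mathbf e-(Ha^\circ)'H\mathbf e=\Op\big(\sqrt m+\sqrt{d(d+mh^4)}\big).
\]
This proves \eqref{eq:centered}. It also shows that $|Ha|^2=\Op(d+mh^4)$.

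\paragraph{Step 2: Gram matrices.}
Let $F_o$ contain the three odd regressors $S(1,U,U^2)$. Let $F_e$ contain the even regressors $U$ and $U^2$, centered to integrate to zero against $k$. Let $\Gamma=\int_0^1k(u)(1,u,u^2)'(1,u,u^2)\,du$, and let $\Gamma_e$ be the corresponding matrix for the centered even regressors. Then
\begin{equation}\label{eq:blocks}
\frac{F_o'MF_o}N=(1-\kappa)\Gamma+\Op(\vartheta),\quad
\frac{F_e'MF_e}N=(1-\kappa)\Gamma_e+\Op(\vartheta),\quad
\frac{F_o'MF_e}N=\Op(\eta).
\end{equation}
For the first claim, condition on all $(U_i,W_i)$ and use \eqref{eq:quad} with $\mu=h$. In the remaining diagonal sum, replacing $M_{ii}$ by one costs $O(d)$ in part (a). In part (b), we average over the $U_i$ given the $W_i$. The second claim follows from $|HF_e|^2=\Op(d+mh^4)$ in part (a), and from \eqref{eq:quad} given the $W_i$ in part (b). The third concerns a linear form in conditionally independent signs with means $O(h)$.

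The same argument for linear forms, together with \eqref{eq:centered}, gives
\[
z_o:=F_o'\varepsilon/N=\Op(\eta),\qquad z_e:=F_e'\varepsilon/N=\Op(\vartheta).
\]
Put $\delta=\vartheta|z_o|+\eta|z_e|$.

\paragraph{Step 3: the estimator.}
Since $\eta^2=O(\vartheta)$, inverting a matrix of the form \eqref{eq:blocks} preserves the orders of the errors in its blocks. Let $D$ consist of the first two columns of the $3\times3$ identity matrix, and let $\Gamma_1=D'\Gamma D$. After $(1,Z')$ is partialled out, the local linear fit uses $F_oD$ and the first column of $F_e$. Its odd coefficients are
\[
(1-\kappa)^{-1}\Gamma_1^{-1}D'z_o+\Op(\delta),
\]
and its even coefficient is $\Op(|z_e|+\eta|z_o|)$. Its residual vector $\hat{\mathbf e}$ is orthogonal to the constant regressor and satisfies
\[
F_o'\hat{\mathbf e}/N=z_o-\Gamma D\Gamma_1^{-1}D'z_o+\Op(\delta),\qquad F_e'\hat{\mathbf e}/N=\Op(|z_e|+\eta|z_o|).
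\]
Recall that $\tbc=\tilde\tau+\sum_iw_i\hat e_i$. The last sum is twice the coefficient on $S$ when $\hat{\mathbf e}$ is regressed on $F_o$, $F_e$ and the constant. The Gram matrix of that regression has the form \eqref{eq:blocks}, with $\kappa=0$. Combining the two fits,
\begin{equation}\label{eq:main}
\tbc=\frac2N\sum_iS_i\psi(U_i)\sqrt{K_i}\,\varepsilon_i+\Op(\delta),\qquad\psi=q_2+\frac{\kappa}{1-\kappa}q_1 .
\end{equation}
Since $\int_0^1uq_jk=0$, fact (ii) and \eqref{eq:centered} show that the leading term has mean $\Op(h\vartheta)$ given all $(U_i,W_i)$. Also, $\delta=\Op(\eta\vartheta)$. By \eqref{eq:bw}, both terms are $\op(m^{-1/2})+\Op(d/n)$ in part (a), and $\op(m^{-1/2})$ in part (b).

\paragraph{Step 4: studentization.}
Uniformly in $i$, $w_i=2K_i(S_iq_2(U_i)+\op(1))/N$. All the polynomial coefficients in Step 3 are $\op(1)$. So the weighted PR residual vector is within $\op(\sqrt m)$ of $\varepsilon$, and
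\[
\hat\cV=\frac4{N^2}\Big\{\sum_iq_2(U_i)^2K_i\varepsilon_i^2+\op(m)\Big\}.
\]
The leading term of \eqref{eq:main} has conditional variance $4N^{-2}\sum_i(1-s_i^2)\psi(U_i)^2K_i\varepsilon_i^2$.

In part (a), $\kappa\pto0$ and $|\varepsilon-\mathbf e|=\op(\sqrt m)$. Hence $\max_i\varepsilon_i^2=\op(m)$, and the two variances are asymptotically equal and of exact order $1/m$. The conditional Lindeberg theorem gives the first claim of (a).

In part (b), Chebyshev's inequality given the $W_i$ shows that $N^{-1}\sum_i\psi(U_i)^2\varepsilon_i^2=\int_0^1\psi^2+\op(1)$, and likewise for $q_2$. The conditional Lindeberg theorem applies again, now with variance ratio $\int_0^1\psi^2/\int_0^1q_2^2$. For the uniform kernel, $q_1=4-6u$ and $q_2=9-36u+30u^2$. Thus $\int_0^1q_1^2=\int_0^1q_1q_2=4$ and $\int_0^1q_2^2=9$, and the ratio equals $v(\kappa)$. This proves (b). The conditions of (a) imply those of (b) with $\kappa\pto0$, which gives the last claim of (a). \qed

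\paragraph{Sufficient conditions for Assumption R.}
Under Assumption U with $d=o(m)$, take $(a,\gamma)$ to be the $K$-weighted population projection. Then $\sum_iK_i(1,Z_i')'e_i$ has mean zero and mean squared norm $O(md)$. The Gram matrix has eigenvalues at least $cm$ with probability tending to one, so $|H\mathbf e|^2=\Op(d)$. In the second case, fact (i) shows that, given all $(U_i,Z_i)$, the $e_i$ are independent with means $O(h^2)$ and bounded variances. Hence $|H\mathbf e|^2=\Op(d+mh^4)$.

\section{Proof of Theorem \ref{thm:range}}\label{app:C}

Sufficiency follows from Theorems \ref{thm:normal} and \ref{thm:ce}. For necessity, it is enough to exhibit failure along a subsequence. In each design below, $X$ is uniform on $[-1,1]$ and $\tau=0$, so that $N/m\pto1$. Design 1 handles $d/m\not\to0$ in all three parts. Designs 2 and 3 handle the remaining cases of (a) and (b).

\paragraph{Design 1: $d\ge cm$.}
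Let $Y\sim\N(0,1)$ and $Z=B\zeta$, where $\zeta\sim\N(0,I_d)$ and $B$ is Bernoulli with fixed mean $\pi<\min(c,1)/2$. Take $X,Y,B,\zeta$ independent. Assumptions U and CE hold. Assumption R holds because $\sum_iK_iY_i^2=\Op(m)=\Op(d)$.

With probability tending to one, fewer than $d$ units within the bandwidth have $B_i=1$. Their covariate vectors are then linearly independent, so they are fitted exactly. The coefficients on $r$ are those of the local linear fit to the units with $B_i=0$. With $t=\pi/(1-\pi)$, it follows that
\begin{align*}
\tbc&=\sum_iw_i(1-B_i)Y_i+\pi\tilde\tau+\op(m^{-1/2})\\
&=\frac2N\sum_i(1-B_i)S_iK_i(q_2+tq_1)(U_i)Y_i+\op(m^{-1/2}).
\end{align*}
Moreover, $N\hat\cV\pto4(1-\pi)\int_0^1q_2^2k^2$. So $\Tn$ has a centered normal limit with variance $\int_0^1(q_2+tq_1)^2k^2/\int_0^1q_2^2k^2$. This equals one for at most one $t>0$, and we choose $\pi$ to avoid that value.

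\paragraph{Design 2: $d=o(m)$ and $d^2\ge cm$.}
Let $\chi,\zeta_0,\dots,\zeta_d$ be independent symmetric signs, independent of $X$. Put
\[
Y=T\chi+\zeta_0,\qquad Z=(1+\chi/2)^{1/2}(\zeta_1,\dots,\zeta_d)'.
\]
Assumption U holds. The following calculation is valid for all $d\le c_0m$. By uniqueness and symmetry, $Q_Z$ is a multiple of the identity, and \eqref{eq:fp} shows that the multiple is $m\int_0^1k+O(d)$. Thus
\[
p=\frac{dK(1+\chi/2)}{m\int_0^1k}\,\big(1+O(d/m)\big).
\]
Since $\E[KRY]=0$, we have $|\beta_*|=O(d/m)$. Also, $\E[(1+\chi/2)Y|X]=T/2$ and $n\E[\bar wKT]=\int_0^1q_2k^2$. Hence
\[
\Lambda_n=-\frac dm\left\{\frac{\int_0^1q_2k^2}{2\int_0^1k}+O(d/m)\right\}.
\]
So $\sqrt m\Lambda_n\not\to0$, and Theorem \ref{thm:normal} shows that $\Tn$ is not asymptotically standard normal.

\paragraph{Design 3: $d=o(m)$ and $d^2h/n\ge c$.}
Fix $\lambda>0$. Independently of $X$, each unit belongs to each of $d$ small groups with probability $\lambda/m$, and otherwise to one large group. The groups are mutually exclusive. Let $Z$ hold the indicators of the small groups, and let $B$ be their sum. Let $Y\in\{-1,1\}$ satisfy $\E[Y|X,Z]=BX/2$. Assumption CE holds with $g=1+BYx/2$, and Assumption R holds with $e=Y$.

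We use \eqref{eq:main}. Given all $(U_i,Z_i)$, the $Y_i$ are independent symmetric signs, so $z_e=\Op(m^{-1/2})$. Moreover, $s_i=hU_iB_iY_i/2$. For bounded $\phi$, \eqref{eq:quad} gives
\[
\sum_is_i\phi(U_i)\sqrt{K_i}\,\varepsilon_i=\frac h2\Big\{\sum_iB_iU_i\phi(U_i)K_i(1-H_{ii})+\Op(\sqrt m)\Big\}.
\]
Within the bandwidth, $\sum_iB_i=\Op(d)$. Hence $z_o=\Op(m^{-1/2}+d/n)$ and $\delta=\op(m^{-1/2}+d/n)$. Also, $\psi-q_2\pto0$ uniformly, and $\sum_iB_iU_iq_2(U_i)K_i$ has mean zero and is $\Op(\sqrt d)$. Since $d\to\infty$, the conditional mean of the leading term of \eqref{eq:main} is
\[
-\frac hN\,\Xi+\op(m^{-1/2}+d/n),\qquad \Xi=\sum_iB_iU_iq_2(U_i)K_iH_{ii}.
\]

Here $H_{ii}$ is $K_i$ divided by the total kernel weight of the group of unit $i$. Each small group therefore contributes a bounded amount to $\Xi$. Omitting one of the $n$ observations changes $\Xi$ by at most $C$, and does so with probability at most $\lambda d/n$. By Efron--Stein, $\V[\Xi]=O(d)$.

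The total weight of the other members of a small group has Laplace transform $(1-\lambda\Psi(t)/n)^{n-1}\to e^{-\lambda\Psi(t)}$, where $\Psi(t)=\int_0^1(1-e^{-tk(u)})\,du$. Using $1/x=\int_0^\infty e^{-tx}dt$ and dominated convergence,
\[
\frac{\E\,\Xi}{\lambda d}\to\mathcal J(\lambda):=\int_0^\infty\omega(t)e^{-\lambda\Psi(t)}dt,\qquad
\omega(t)=\int_0^1u\,q_2(u)k(u)^2e^{-tk(u)}du .
\]
The function $\omega$ is integrable, and $\Psi$ is strictly increasing. If $\mathcal J$ vanished for all $\lambda>0$, uniqueness of Laplace transforms would give $\omega\equiv0$. Since $k$ is strictly decreasing, a second application would give $uq_2k^2=0$ almost everywhere, which is false. Choose $\lambda$ with $\mathcal J(\lambda)\ne0$.

By Step 4 of Appendix \ref{app:B}, there are variables $G_n\dto\N(0,1)$ such that
\[
\Tn=G_n-\big(\lambda\mathcal J(\lambda)+\op(1)\big)\frac{d}{n\,\hat\cV^{1/2}},
\]
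and $\hat\cV$ is of exact order $1/m$. The shift has a fixed sign and exact order $d\sqrt{h/n}$, which stays away from zero. Hence $\Tn$ is not asymptotically standard normal, and $|\Tn|\pto\infty$ if $d^2h/n\to\infty$. \qed

\end{document}
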